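# A short proof of the Arias–Farmer theorem on primary tensor products of ℓ_p spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias and Farmer proved that $\ell_{p_1}\hat\otimes\cdots\hat\otimes\ell_{p_N}$ is primary if $1/p_i+1/p_j\le 1$ for all $i\ne j$, or if all the exponents are equal. We give a short proof. Their six-step reduction is replaced by one observation: the iterated limits in the ultrafilter proof of Ramsey's theorem lie in finite-dimensional spaces of matrices, so they converge in norm. Equal exponents are handled by averaging. The proof also covers mixtures of the two hypotheses.

## 1. Introduction

A Banach space $Y$ is *primary* if, whenever $Y=Y_1\oplus Y_2$, one of the summands is isomorphic to $Y$. Throughout, the scalars are real or complex, $1\le p_1,\dots,p_N<\infty$, and

$$X=\ell_{p_1}\hat\otimes\cdots\hat\otimes\ell_{p_N}$$

is the projective tensor product.

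### Previous results

The main theorem of Arias and Farmer [AF, Theorems 3.1 and 3.3] says that $X$ is primary in each of the following cases:

* **(a)** $1/p_i+1/p_j\le1$ for all $i\ne j$;
* **(b)** $p_1=\dots=p_N$.

The trace class $\ell_2\hat\otimes\ell_2$ had been treated by Arazy [Az] and Arias [Ar], and its dual $B(\ell_2)$ by Blower [Bl]. See [AK] for a recent account of primary spaces. I know of no proof of the general theorem other than the original one.

That proof compresses an arbitrary operator to nearly a multiple of the identity. Since the basis of $X$ is in general conditional, controlling the norm of the error is delicate. Arias and Farmer use two technical lemmas and six reduction steps, which are iterated over the coordinates and repeated for each ordering of them. In case (b) with $p<2$ they also need the boundedness of the triangular projection.

### The result

**Theorem.** *Suppose that*

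$$\text{for all } i\ne j,\qquad \frac1{p_i}+\frac1{p_j}\le 1\quad\text{or}\quad p_i=p_j. \tag{H}$$

*Then $X$ is primary. Moreover, for every $T\in B(X)$ and $\varepsilon>0$ there are $U,V\in B(X)$ and a scalar $\lambda$ such that*

$$VU=I,\qquad \|U\|\,\|V\|\le N!,\qquad \|VTU-\lambda I\|\le\varepsilon. \tag{1}$$

*In case (a), $U$ and $V$ can be taken to be the coordinate contractions $J_\sigma$ and $K_\sigma$ defined in Section 2.*

The last sentence is [AF, Proposition 3.2].

### What is new

1. Lemma 1 contains the whole approximation argument. It needs no induction on the number of factors, no Schauder decompositions and no case analysis.
2. Equal exponents are handled by averaging over permutations. Case (b) then needs no information about triangular projections, and $p=1$ is not a special case.
3. Hypothesis (H) includes spaces outside (a) and (b), such as $\ell_{3/2}\hat\otimes\ell_{3/2}\hat\otimes\ell_3$.

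From [AF] we keep the plan of factoring the identity, the interlacing map $\rho$, and the triangular obstruction in case (a). Lemma 3 derives that obstruction from the Hilbert matrix, as in Kwapień and Pełczyński [KP]. Our averaging operators come from [AF, Lemma 5.2], where they serve to compare full and symmetric tensor powers. No result of [AF] is assumed.

Besides elementary properties of the projective norm, the proof uses two classical theorems.

* **M. Riesz's inequality** [R]. For $1<p<\infty$ and finitely supported sequences $y,z$,
$$\Big|\sum_{a\ne b}\frac{y_az_b}{b-a}\Big|\le C_p\|y\|_p\|z\|_{p'},\qquad \frac1p+\frac1{p'}=1.$$
* **Pełczyński's decomposition method** [P]. Suppose that $Y\approx\ell_t(Y)$ for some $1\le t\le\infty$, or that $Y\approx c_0(Y)$. If each of $Y,Y_1$ is isomorphic to a complemented subspace of the other, then $Y\approx Y_1$.

Sections 2–4 contain the complete proof of the Theorem. Section 5 is a supplement which recovers the other results listed in the introduction of [AF].

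## 2. Notation

Write $[n]=\{1,\dots,n\}$. For $\alpha\in\mathbb N^N$ let $e_\alpha=e_{\alpha_1}\otimes\cdots\otimes e_{\alpha_N}$, and let $e_\alpha^*$ be the coordinate functional.

The unit ball of $X$ is the closed convex hull of the tensor products of unit vectors, and $X^*$ is the space of bounded $N$-linear forms. A tensor product of contractions is a contraction. In particular, the coordinate projection onto any box $B_1\times\cdots\times B_N$ is contractive, and the projections onto $[n]^N$ converge strongly to $I$.

For a scalar matrix $A=(A(\alpha,\beta))_{\alpha,\beta\in\mathbb N^N}$ put

$$\|A\|=\sup\Big|\sum_{\alpha,\beta}f_\alpha A(\alpha,\beta)x_\beta\Big|,$$

where $f\in X^*$ and $x\in X$ are finitely supported and have norm at most one. Let $\mathcal M$ be the space of matrices of finite norm. The norm dominates every entry and is lower semicontinuous under entrywise convergence. We identify $T\in B(X)$, isometrically, with its matrix $e_\alpha^*(Te_\beta)$. Every diagonal matrix in $\mathcal M$ comes from an operator.

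If $\sigma=(\sigma_1,\dots,\sigma_N)$ consists of strictly increasing maps $\mathbb N\to\mathbb N$, write $\sigma\alpha=(\sigma_1(\alpha_1),\dots,\sigma_N(\alpha_N))$. Let $J_\sigma e_\alpha=e_{\sigma\alpha}$. Let $K_\sigma$ send $e_{\sigma\alpha}$ to $e_\alpha$ and the other basis vectors to $0$. These are contractions, and $K_\sigma J_\sigma=I$. The *compression* $A_\sigma=K_\sigma AJ_\sigma$ satisfies

$$A_\sigma(\alpha,\beta)=A(\sigma\alpha,\sigma\beta),\qquad \|A_\sigma\|\le\|A\|,\qquad (A_\sigma)_\tau=A_{\sigma\circ\tau}.$$

A single increasing sequence $s$ is identified with $(s,\dots,s)$, so that $s\alpha=(s_{\alpha_1},\dots,s_{\alpha_N})$.

## 3. The factorization

The *pattern* of a finite list of integers records which of $<,=,>$ holds between each two of its terms. For $n\ge0$, let $\mathcal M_n$ consist of those $A\in\mathcal M$ for which $A(\alpha,\beta)$ depends only on the pattern of

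$$(1,\dots,n,\ \alpha_1,\dots,\alpha_N,\ \beta_1,\dots,\beta_N).$$

Clearly $\mathcal M_0\subset\mathcal M_1\subset\cdots$. There are finitely many patterns of a given length, so **each $\mathcal M_n$ is finite-dimensional**.

**Lemma 1.** *For $T\in\mathcal M$ and $\varepsilon>0$ there are a strictly increasing sequence $s$ and a matrix $A\in\mathcal M_0$ with $\|T_s-A\|\le\varepsilon$.*

*Proof.* Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For $n\ge0$ and $s_1<\dots<s_n$, define a matrix by

$$T[s_1,\dots,s_n](\alpha,\beta)=\lim_{s_{n+1}\to\mathcal U}\cdots\lim_{s_m\to\mathcal U}T(s\alpha,s\beta),$$

where $m\ge n$ is such that $\alpha,\beta\in[m]^N$. The limits exist because the entries of $T$ are bounded. A limit in a variable that does not occur has no effect, so the choice of $m$ is immaterial.

We claim that $T[s_1,\dots,s_n]\in\mathcal M_n$. Since $\mathcal U$ is free, only increasing tuples $(s_1,\dots,s_m)$ matter in the limits. Testing against finitely supported $f$ and $x$ therefore gives $\|T[s_1,\dots,s_n]\|\le\|T\|$. Next, the pattern of $(1,\dots,n,\alpha,\beta)$ specifies the coordinates that are at most $n$, and the relative order of the others. After the idle limits are deleted, two pairs with the same pattern give the same expression, up to the names of the limit variables. This proves the claim.

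By definition,

$$T[s_1,\dots,s_n]=\lim_{t\to\mathcal U}T[s_1,\dots,s_n,t]$$

entrywise. All these matrices lie in the finite-dimensional space $\mathcal M_{n+1}$, so **the convergence holds in norm**. We can thus choose $s_1<s_2<\cdots$ recursively with

$$\big\|T[s_1,\dots,s_{n+1}]-T[s_1,\dots,s_n]\big\|\le 2^{-n-1}\varepsilon\qquad(n\ge0).$$

Let $A=T[\,]\in\mathcal M_0$. Then $\|T[s_1,\dots,s_n]-A\|\le\varepsilon$ for every $n$. Each entry of $T[s_1,\dots,s_n]$ equals the corresponding entry of $T_s$ once $n$ is large. Hence $\|T_s-A\|\le\varepsilon$. ∎

Define the *interlacing map* $\rho$ by

$$(\rho\alpha)_k=N\alpha_k+k.$$

The coordinates of $\rho\alpha$ lie in different residue classes modulo $N$. Let $\pi(\alpha)$ be the linear order on $[N]$ in which $k$ precedes $l$ when $(\rho\alpha)_k<(\rho\alpha)_l$. Thus $\pi(\alpha)$ sorts the coordinates of $\alpha$ by size, breaking ties by position.

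An *order multiplier* is a bounded operator of the form

$$De_\alpha=\lambda_{\pi(\alpha)}e_\alpha,$$

with one scalar $\lambda_\pi$ for each linear order $\pi$ on $[N]$.

**Lemma 2.** *If $A\in\mathcal M_0$, then $A_\rho$ is an order multiplier.*

*Proof.* The diagonal entry $A(\rho\alpha,\rho\alpha)$ depends only on $\pi(\alpha)$. It remains to show that the other entries vanish.

Suppose $\alpha_k\ne\beta_k$, and put $a=\rho\alpha$ and $b=\rho\beta$. By considering residues, each of $a_k,b_k$ occurs exactly once in the list $(a,b)$. Let $u$ be the $k$th unit vector of $\mathbb Z^N$. For $0\le i,j<n$, the list $(na+iu,\ nb+ju)$ then has the same pattern as $(a,b)$. The elementary tensors

$$f=\sum_{i=0}^{n-1}e^*_{na+iu},\qquad x=\sum_{j=0}^{n-1}e_{nb+ju}$$

have norms $n^{1-1/p_k}$ and $n^{1/p_k}$. Testing $A$ on them gives $n^2|A(a,b)|\le n\|A\|$ for every $n$. Hence $A(a,b)=0$. ∎

**Lemma 3.** *Let $D$ be an order multiplier. Suppose $\pi'$ arises from $\pi$ by interchanging two neighbours $i,j$ with $1/p_i+1/p_j\le1$. Then $\lambda_\pi=\lambda_{\pi'}$.*

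*Proof.* Say $i$ precedes $j$ in $\pi$, and fix $n$. Give the other coordinates fixed values, strictly increasing in the order $\pi$. Choose those before $i$ to be at most $N$, and those after $j$ to exceed $N+n$. For $a,b\in[n]$, let $\gamma(a,b)$ have these fixed values, with $N+a$ in position $i$ and $N+b$ in position $j$. Its order is $\pi$ if $a<b$ and $\pi'$ if $a>b$. Put

$$x=\sum_{a,b}e_{\gamma(a,b)},\qquad f=\sum_{a\ne b}\frac{e^*_{\gamma(a,b)}}{b-a}.$$

The tensor $x$ is elementary, so $\|x\|=n^{1/p_i+1/p_j}$. We have $p_i>1$ and $p_j\ge p_i'$, so the inequalities of Riesz and Hölder give $\|f\|\le C_{p_i}n^{1-1/p_i-1/p_j}$. Therefore

$$|\lambda_\pi-\lambda_{\pi'}|\sum_{1\le a<b\le n}\frac1{b-a}=|f(Dx)|\le C_{p_i}\|D\|\,n.$$

The sum equals $\sum_{d=1}^n(n-d)/d\ge n(\log n-1)$. Let $n\to\infty$. ∎

**Proof of (1).** By Lemmas 1 and 2, there are $\sigma=s\circ\rho$ and an order multiplier $D$ with

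$$\|K_\sigma TJ_\sigma-D\|\le\varepsilon/N!. \tag{2}$$

Any two linear orders are connected by interchanges of neighbours. In case (a), Lemma 3 therefore gives $D=\lambda I$, and we are done.

In general, let $G$ be the group of permutations $g$ of $[N]$ with $p_{g(k)}=p_k$ for all $k$. It acts on multi-indices by $(g\alpha)_{g(k)}=\alpha_k$, on linear orders by relabelling, and isometrically on $X$ by $S_ge_\alpha=e_{g\alpha}$. Put

$$U_0=\frac1{|G|}\sum_{g\in G}S_gJ_\rho,\qquad V_0=\sum_{g\in G}K_\rho S_g^{-1}.$$

Residues modulo $N$ show that $g\rho\alpha$ lies in the range of $\rho$ only when $g$ is the identity. Hence $V_0e_{g\rho\alpha}=e_\alpha$ for every $g\in G$, and so $V_0U_0=I$.

Since $\rho\alpha$ has distinct coordinates, $\pi(g\rho\alpha)=g\pi(\alpha)$. Thus $V_0DU_0$ is the order multiplier with values

$$\mu_\pi=\frac1{|G|}\sum_{g\in G}\lambda_{g\pi}.$$

Interchanging two neighbours $i,j$ in $\pi$ does not change $\mu_\pi$. If $p_i=p_j$, this is because the transposition $(i\,j)$ belongs to $G$. Otherwise it follows from (H) and Lemma 3, applied to $V_0DU_0$. Hence $V_0DU_0=\lambda I$ for some scalar $\lambda$.

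Since $\|U_0\|\le1$ and $\|V_0\|\le N!$, estimate (2) gives (1) with $U=J_\sigma U_0$ and $V=V_0K_\sigma$. ∎

## 4. Primarity

Define $r$ by $1/r=\min\{1,\sum_k1/p_k\}$. The following description of diagonal blocks is known (compare [AF, Theorem 1.3]). We prove it by the usual averaging over signs.

**Lemma 4.** *Let $I_1,I_2,\dots$ be disjoint subsets of $\mathbb N$, and let $Q_m$ be the coordinate projection onto $I_m^N$. Then the maps*

$$X\to\Big(\bigoplus_m Q_mX\Big)_{\ell_r},\quad x\mapsto(Q_mx)_m,\qquad\qquad \Big(\bigoplus_m Q_mX\Big)_{\ell_r}\to X,\quad (x_m)\mapsto\sum_mx_m$$

*are contractions, and the first is a left inverse of the second.*

*Proof.* It suffices to test the first map on elementary tensors, where the estimate is Hölder's inequality.

For the second map, consider finite sums. If $r=1$, use the triangle inequality. Otherwise $\sum_kr/p_k=1$. By convexity we may assume that $x_m=t_m\,y_{m,1}\otimes\cdots\otimes y_{m,N}$, where the $y_{m,k}$ are unit vectors supported on $I_m$, $t_m\ge0$ and $\sum_mt_m^r=1$. Take independent random signs $\theta_{m,k}$ for $k<N$, and put $\theta_{m,N}=\prod_{k<N}\theta_{m,k}$. Then

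$$\sum_mx_m=\mathbb E\ \bigotimes_{k=1}^N\Big(\sum_m\theta_{m,k}\,t_m^{r/p_k}\,y_{m,k}\Big).$$

Each factor has norm one, so $\|\sum_mx_m\|\le1$. The last assertion is clear. ∎

Taking all $I_m$ infinite shows that $X$ contains a complemented copy of $\ell_r(X)$. If $X\approx\ell_r(X)\oplus W$, then

$$X\approx\ell_r(X)\oplus\ell_r(X)\oplus W\approx\ell_r(X)\oplus X\approx\ell_r(X).$$

**End of the proof of the Theorem.** Let $P$ be a projection on $X$, and apply (1) to $P$ with $\varepsilon=1/4$. Then $VPU$ is within $1/4$ of $\lambda I$, and $V(I-P)U$ is within $1/4$ of $(1-\lambda)I$. One of $|\lambda|$ and $|1-\lambda|$ is at least $1/2$, so one of these two operators is invertible.

Hence the identity of $X$ factors through $PX$ or $(I-P)X$, and that summand contains a complemented copy of $X$. By the decomposition method it is isomorphic to $X$. ∎

## 5. Supplement: the other results of Arias and Farmer

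### Injective products, duals and polynomials

Let $Z$ be the closed span of the $e_\alpha^*$ in $X^*$. It is the injective tensor product of the spaces $\ell_{p_k'}$, with $c_0$ in place of $\ell_\infty$. The next statement contains [AF, Theorems 3.4 and 5.1, Corollary 5.3].

**Corollary.**

1. *If (H) holds, then $Z$ is primary.*
2. *If (H) holds or $r=1$, then $X^*$ is primary.*
3. *For $1\le p<\infty$, the symmetric $N$-fold projective tensor power of $\ell_p$ and the space of continuous $N$-homogeneous polynomials on $\ell_p$ are primary.*

*Proof.* The adjoints of the maps in Lemma 4 show that $\ell_{r'}(X^*)$ is complemented in $X^*$. They preserve finite supports, so $\ell_{r'}(Z)$, or $c_0(Z)$ if $r=1$, is complemented in $Z$. As in Section 4, parts 1 and 2 follow if each operator $T$ on the space in question admits $U,V,\lambda$ with $VU=I$ and $\|VTU-\lambda I\|\le1/4$.

To such a $T$ associate the matrix $A(\alpha,\beta)=(Te_\alpha^*)(e_\beta)$, which belongs to $\mathcal M$.

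*Part 1.* Section 3 applies to every $A\in\mathcal M$, because the operators $U,V$ constructed there have finitely many nonzero entries in each row and column. Their adjoints preserve $Z$, and on $Z$ we have $U^*V^*=I$ and

$$\|U^*TV^*-\lambda I\|=\|VAU-\lambda I\|\le1/4.$$

*Part 2 when $r>1$.* By part 1, it suffices to check the known fact that $X^*=Z$. We use induction on $N$, the empty tensor product being the scalar field. Let $R_n$ be the coordinate projection onto $\{n+1,n+2,\dots\}^N$.

For $\varphi\in X^*$, the form $\varphi-R_n^*\varphi$ is a finite sum of forms supported on slices $\{\alpha:\alpha_k=j\}$. It lies in $Z$ by induction. If $\varphi\notin Z$, there is thus $\delta>0$ with $\|R_n^*\varphi\|>\delta$ for all $n$. We can then choose unit vectors $x_m$, supported on cubes $I_m^N$ over successive finite intervals, with $\varphi(x_m)>\delta$. Lemma 4 gives $n\delta\le\|\varphi\|n^{1/r}$ for all $n$, which is impossible.

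*Part 2 when $r=1$.* Lemmas 1 and 2 do not use (H). After replacing $T$ by $J_\sigma^*TK_\sigma^*$, we may therefore assume that $\|A-D\|\le1/4$ for an order multiplier $D$.

Take successive intervals $I_n$ of length $Nn$. Cut $I_n$ into $N$ successive intervals of length $n$, and let $B_n$ be their product. The multiplier $D$ takes one value $\lambda$ on $\bigcup_nB_n$. For infinite $L\subset\mathbb N$, let $W_L$ consist of the forms supported on $\bigcup_{n\in L}B_n$. By Lemma 4, $W_L$ is contractively complemented in $X^*$, and isometrically

$$W_L=\Big(\bigoplus_{n\in L}X_n^*\Big)_{\ell_\infty},\qquad X_n=\ell^n_{p_1}\hat\otimes\cdots\hat\otimes\ell^n_{p_N}.$$

The contraction $X^*\to W_L$ given by $\varphi\mapsto(\varphi|_{X_n})_{n\in L}$ has a contractive left inverse, namely the coordinatewise limit along a free ultrafilter on $L$. So it suffices to find $L$ with $\|(T-\lambda I)|_{W_L}\|\le1/4$.

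We use almost disjoint sets, as in Whitley [W]. For $w\in W_{\mathbb N}$, let $w^{(n)}$ be its truncation to the first $n$ summands, and put

$$\nu_\beta(w)=\lim_{n\to\mathcal U}\big(T(w-w^{(n)})\big)(e_\beta).$$

Each $\nu_\beta$ is a bounded functional that vanishes on finitely supported forms. If $L_1,\dots,L_m$ have pairwise finite intersections, deleting the overlaps shows that $\sum_i\|\nu_\beta|_{W_{L_i}}\|\le\|\nu_\beta\|$.

Take an uncountable family of infinite sets with pairwise finite intersections. Each $\nu_\beta$ vanishes on $W_L$ for all but countably many $L$ in the family. So for some $L$, every $\nu_\beta$ vanishes on $W_L$. For $w\in W_L$, the form $(T-\lambda I)w$ is then the coordinatewise limit along $\mathcal U$ of the forms $(T-\lambda I)w^{(n)}$. These have norm at most $\|w\|/4$, since $\|A-D\|\le1/4$. The required estimate follows.

*Part 3.* Let all $p_k=p$. The symmetric tensors form a complemented subspace $X_s$ of $X$. The operator $U_0$ maps into $X_s$, and $V_0U_0=I$. Hence $X_s\approx X$ by the decomposition method. By polarization, the space of polynomials is isomorphic to $X_s^*\approx X^*$. Apply the Theorem and part 2. ∎

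### Two results independent of primarity

**Subspaces isomorphic to $\ell_p$** [AF, Theorem 4.1]. *For $1\le p<\infty$, the space $\ell_p$ embeds in $X$ if and only if $1/p=\min\{1,\sum_{k\in F}1/p_k\}$ for some nonempty $F\subset[N]$.*

*Proof.* For sufficiency, apply Lemma 4 with singletons $I_m$ to the factors indexed by $F$.

For necessity, use induction on $N$. Let $Y\subset X$ be isomorphic to $\ell_p$, and suppose that no proper subset $F$ gives $p$. Then the span of a slice $\{\alpha:\alpha_k=j\}$ contains no copy of $\ell_p$. Every infinite-dimensional closed subspace of $Y$ contains $\ell_p$ [P], so the slice projections are strictly singular on $Y$. The same holds for $I-R_n$, which is a finite sum of operators factoring through them.

We can therefore choose unit vectors $y_m\in Y$ and successive finite intervals $I_m$ with $\|y_m-Q_my_m\|\le2^{-m-2}$. By Lemma 4, $(y_m)$ is equivalent to the unit vector basis of $\ell_r$. Thus $\ell_r$ embeds in $\ell_p$, and $p=r$. ∎

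**The isomorphism $B(L_p)\approx B(\ell_p)$ for $1<p<\infty$** [AF, Section 2]. The original argument is already short, and we repeat it for completeness.

*Proof.* Take $X=\ell_p\hat\otimes\ell_{p'}$, so that $r=1$ and $X^*=B(\ell_p)$. Since $\ell_p$ is complemented in $L_p$, the space $B(\ell_p)$ is complemented in $B(L_p)$.

Conversely, let $E_n$ be the dyadic conditional expectations. The map $T\mapsto(E_nTE_n)_n$ sends $B(L_p)$ into $(\bigoplus_nB(\ell_p^{2^n}))_{\ell_\infty}$. It has a left inverse, which takes $(T_n)$ to the weak operator limit of $T_nE_n$ along $\mathcal U$. This sum is $W_L$ for $L=\{2^n:n\ge1\}$, so it is complemented in $B(\ell_p)$. Since $X^*\approx\ell_\infty(X^*)$, the decomposition method applies. ∎
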